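\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cn}{\mathcal{C}_n}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\convp}{\overset{p}{\to}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\logit}{logit}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}

\title{A Short Proof of Learnability for\\ Sparse Latent Position Network Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A latent position model explains the edges of a network by distances between unobserved points. Spencer and Shalizi gave conditions under which its link probabilities, squared distances and positions can be estimated consistently, even when the network is sparse. Their proof uses symmetrization, a contraction principle, a random matrix inequality and eigenvector perturbation theory. We prove the whole theorem without these tools, by maximizing the likelihood over a finite grid and applying Jensen's inequality, the mean value theorem and one matrix identity. The argument also weakens the hypotheses. As a result, there are projective and learnable models with order $n^s$ edges for every $s\in(1,2]$, where the original theorem gave $s\in(3/2,2]$.
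\end{abstract}

\section{Introduction}

A network records which pairs in a collection of entities are related. In a latent position model (LPM) \citep{HRH}, each entity occupies an unobserved point of a continuous space, and nearby entities are more likely to be linked. The fitted points serve as a map of the network, so it matters whether they approach the true ones as the network grows. This is hardest to guarantee for sparse networks, in which a vanishing fraction of the pairs are linked.

Spencer and Shalizi \citep{SS} constructed LPMs with three properties: they are \emph{sparse}; they are \emph{projective}, meaning that their distributions for different network sizes agree; and they are \emph{learnable}, meaning that the latent quantities can be estimated consistently. The first two properties follow quickly from their Poisson process construction. The third rests on their main theorem \citep[Theorem 3]{SS}, which gives sufficient conditions for learning a general Euclidean LPM.

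This article gives a short, self-contained proof of that theorem. We restrict each of the $nd$ latent coordinates to a grid and choose the most likely configuration. A standard calculation with square roots of likelihood ratios bounds the error by the logarithm of the number of configurations plus the cost of rounding. With a suitable mesh, the total is of order $n\log(1+x)$, where the bound in \citep{SS} is of order $nx$ for the same quantity $x$. The original conditions are then recovered from $\log(1+x)\le x$.

Section~\ref{sec:background} describes the models. Section~\ref{sec:learn} defines learnability, reviews earlier work and states the results. Section~\ref{sec:remarks} compares the two proofs and the two estimators. The proofs are in Appendix~\ref{app}, where \S\ref{pf:risk}--\S\ref{pf:main} contain everything needed for the main theorem.

\section{BACKGROUND}\label{sec:background}

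\subsection{Sparsity and Projectivity}

Let $Y^n$ be the adjacency matrix of a random simple undirected graph on $n$ nodes. The sequence $(Y^n)$ is \emph{$e(n)$-sparse in expectation} when $\E\sum_{i,j}Y^n_{ij}/e(n)$ has a finite positive limit. It is \emph{projective} when, for all $m<n$, the leading $m\times m$ block of $Y^n$ has the law of $Y^m$.

\subsection{Latent Position Network Models}

Fix a dimension $d$ and a link probability function $K:\R_+\to[0,1]$. For a configuration $z\in\R^{n\times d}$ with rows $z_1,\dots,z_n$, write
\[
D^z_{ij}=\|z_i-z_j\|^2,\qquad P^z_{ij}=K(\|z_i-z_j\|),\qquad
f_z(y)=\prod_{i<j}(P^z_{ij})^{y_{ij}}(1-P^z_{ij})^{1-y_{ij}}.
\]
An LPM draws a configuration $Z$ from some distribution, and then draws $Y^n$ from $f_Z$.

\subsection{Rectangular Latent Position Model}\label{sec:rect}

The leading example in \citep{SS} starts from a unit-rate Poisson process on $\R^d\times\R_+$ and an exponent $p\in[0,1]$. The windows
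\[
\mathcal{W}(t)=[-t^{p/d},t^{p/d}]^d\times[0,2^{-d}t^{1-p}]
\]
are nested and have volume $t$. Node $i$ is the $i$th point to enter the window, and $Z_i$ consists of its first $d$ coordinates. When $0<\int_{\R^d}K(\|u\|)\,du<\infty$, the resulting model is called a \emph{rectangular LPM}. We need it only for Corollary~\ref{cor:rect}.

\section{LEARNABILITY}\label{sec:learn}

\subsection{Preliminaries}

We use the definitions of \citep{SS}. Positions are identified only up to isometry, so the error of a configuration $z$ is measured by
\[
\Delta(z)=\inf_{O,Q}\|zO-Q-Z\|_F^2 ,
\]
where $O$ ranges over orthogonal $d\times d$ matrices and $Q$ over $n\times d$ matrices whose rows are all equal. An $e(n)$-sparse LPM has \emph{learnable link probabilities}, \emph{learnable squared distances} or \emph{learnable latent positions} when some estimator $\hat Z=\hat Z(Y^n)\in\R^{n\times d}$ satisfies, respectively,
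\[
\frac{\|P^{\hat Z}-P^Z\|_F^2}{e(n)}\convp0,\qquad
\frac{\|D^{\hat Z}-D^Z\|_F^2}{n^2}\convp0,\qquad
\frac{\Delta(\hat Z)}{n}\convp0 .
\]

An LPM with positions in $\R^d$ is \emph{regular} under two conditions.
\begin{enumerate}
\item $K$ is known, decreasing and differentiable, and $K\le1-\epsilon$ for some $\epsilon>0$.
\item For a known function $G$, we have $\PP(Z\in\Omega)\to1$, where\footnote{This condition is displayed in \citep{SS} as a bound on $\|Z_n\|$. It is used in the proof of their Theorem 3, and verified in their examples, as the bound on all $n$ positions stated here. They also take $G$ to be differentiable, which we do not need.}
\[
\Omega=\{z\in\R^{n\times d}:\ \|z_i\|\le G(n)\text{ for all }i\}.
\]
\end{enumerate}
The steepness and the flatness of the link function are measured by
\[
\alpha_n=\sup_{0<r\le2G(n)}\frac{|K'(r)|}{rK(r)\epsilon},\qquad
\beta_n=\sup_{0<r\le2G(n)}\frac{r^2K(r)}{K'(r)^2}.
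\]
The definition of $\alpha_n$ presupposes that $K>0$ on $[0,2G(n)]$. Each of these quantities is understood to be finite in any statement that involves it.

Let $\Cn=I_n-n^{-1}1_n1_n^T$. Let $\lambda_1\ge\dots\ge\lambda_d$ be the eigenvalues of $Z^T\Cn Z$, which are the $d$ leading eigenvalues of $\Cn ZZ^T\Cn$, and put $\lambda_{d+1}=0$. For $b(n)>0$, the eigenvalues are \emph{$a(n)$--$b(n)$ distinctly bunched} when there are indices $1=i_1<\dots<i_{k+1}=d+1$ with
\begin{equation}\label{eq:bunch}
\frac{(\lambda_{i_{j+1}-1}-\lambda_{i_j})^2}{\lambda_{i_{j+1}-1}}\le a(n),\qquad
\frac{(\lambda_{i_{j+1}-1}-\lambda_{i_{j+1}})^2}{\lambda_{i_j}}\ge b(n)\qquad(1\le j\le k).
\end{equation}
Since $Z$ is random, we ask only that this hold with probability tending to one.

\subsection{Related Work on Learnability}

The closest work is \citep{SS}, which contains the only proof of Theorem~\ref{thm:ss} below that we know of. It adapts the analysis of one-bit matrix completion by Davenport et al.\ \citep{DPVW} and then applies a Davis--Kahan theorem \citep{YWS}. Shalizi and Asta \citep{SA} treat more general latent spaces by a pseudo-dimension argument. Their conclusion is convergence of the Kullback--Leibler divergence per dyad, which does not by itself give the three conclusions above. Finer asymptotics are available for inner-product models \citep{LWCXZ}, under different hypotheses.

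Both of our tools are known. The likelihood calculation in Lemma~\ref{lem:risk} is the resolvability argument of Barron and Cover \citep{BC}, in the form developed by Li and Barron \citep{Li}; see also Kolaczyk and Nowak \citep{KN}. Soni et al.\ \citep{SJHG} applied it to discretized matrix factors, including the case of binary observations, and theirs is the nearest use of the method to ours. Lemma~\ref{lem:align} is, up to constants and centering, a pair of inequalities from low-rank optimization, due to Tu et al.\ \citep{TBSSR} and to Ge, Jin and Zheng \citep[Lemma 6]{GJZ}. Arias-Castro, Javanmard and Pelletier \citep{AJP} give related bounds for classical scaling.

Our contribution is to show that these two tools, with the right mesh, yield all of the learnability theorem. We prove both in full, so no result cited above is used in the proof.

\subsection{Learnability Results}\label{sec:results}

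Set
\[
A_n=\alpha_nG(n)^2,\qquad L_n=\log(1+\sqrt n\,A_n),\qquad M=\lfloor\sqrt n\,A_n\rfloor+1 .
\]
Partition $[-G(n),G(n)]^d$ into $M^d$ equal cubes. In each cube that meets the ball $\{u:\|u\|\le G(n)\}$, mark one point of that ball. Let $\Net\subset\Omega$ consist of the configurations whose rows are all marked points, so that $|\Net|\le M^{nd}$. Our estimator is
\begin{equation}\label{eq:est}
\hat Z=\operatorname*{argmax}_{z\in\Net}f_z(Y^n),
\end{equation}
with ties broken by a fixed rule. It depends only on the data and the known quantities $K$, $\epsilon$, $G$ and $d$.

All three errors will be controlled by the single loss
\[
H(z)=\sum_{i<j}\Big(\sqrt{P^z_{ij}}-\sqrt{P^Z_{ij}}\Big)^2 .
\]
The first lemma bounds its expectation. The other two are deterministic.

\begin{lemma}\label{lem:risk}
In a regular LPM, $\E[H(\hat Z)\mid Z]\le8dnL_n$ whenever $Z\in\Omega$.
\end{lemma}
\begin{proof} See \S\ref{pf:risk}. \end{proof}

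\begin{lemma}\label{lem:compare}
In a regular LPM, all $z,Z\in\Omega$ satisfy
\[
\|P^z-P^Z\|_F^2\le8H(z),\qquad \|D^z-D^Z\|_F^2\le32\beta_nH(z).
\]
\end{lemma}
\begin{proof} See \S\ref{pf:compare}. \end{proof}

\begin{lemma}\label{lem:align}
All $z,Z\in\R^{n\times d}$ satisfy
\[
\max\big\{\lambda_d\Delta(z),\ \Delta(z)^2/d\big\}\le\tfrac12\|D^z-D^Z\|_F^2 .
\]
\end{lemma}
\begin{proof} See \S\ref{pf:align}. \end{proof}

Together, the lemmas give the following conditions.

\begin{theorem}\label{thm:main}
Consider a regular LPM that is $e(n)$-sparse in expectation. The estimator \eqref{eq:est} learns
\begin{enumerate}
\item the link probabilities, if $nL_n/e(n)\to0$;
\item both the squared distances and the latent positions, if $\beta_nL_n/n\to0$;
\item the latent positions, if $\beta_nL_n/\lambda_d\convp0$.
\end{enumerate}
In the last condition, the ratio is read as $+\infty$ when $\lambda_d=0$.
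\end{theorem}
\begin{proof} See \S\ref{pf:main}. \end{proof}

Replacing $L_n$ by its upper bound $\sqrt n\,A_n$ gives the theorem we set out to prove.

\begin{theorem}[{Spencer and Shalizi \citep[Theorem 3]{SS}}]\label{thm:ss}
Consider a regular LPM that is $e(n)$-sparse in expectation.
\begin{enumerate}
\item If $\alpha_nG(n)^2n^{3/2}/e(n)\to0$, its link probabilities are learnable.
\item If $\alpha_n\beta_nG(n)^2n^{-1/2}\to0$, its squared distances are learnable.
\item If its eigenvalues are $a(n)$--$b(n)$ distinctly bunched, with $a(n)/n\to0$ and $\alpha_n\beta_nG(n)^2n^{1/2}/b(n)\to0$, its latent positions are learnable.
\end{enumerate}
\end{theorem}
\begin{proof} See \S\ref{pf:main}. \end{proof}

Keeping the logarithm widens the range of learnable rectangular LPMs.

\begin{cor}\label{cor:rect}
Let $0\le p<1$ and $K(r)=(c_0+r^2)^{-q}$, with $c_0>1$ and $q>d/2$. The rectangular LPM is projective and $n^{2-p}$-sparse in expectation, and its link probabilities are learnable. Its squared distances are learnable if $p<d/(2q+4)$, and its latent positions are learnable if $p<d/(2q+2)$.

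In particular, for each $s\in(1,2]$ some projective LPM is $n^s$-sparse in expectation and learnable in all three senses.
\end{cor}
\begin{proof} See \S\ref{pf:rect}. \end{proof}

The projectivity and sparsity statements are Theorems 1 and 2 of \citep{SS}. For the three kinds of learnability, their Corollary 1 requires $p<d/(2d+4)$, $p<d/(4q+12)$ and $p<d/(4q+8)$, respectively, and so reaches $s\in(3/2,2]$.

\section{COMPARISONS AND REMARKS}\label{sec:remarks}

\subsection{Comparison with the Original Proof}

The proof in \citep{SS} first bounds the deviation of the log-likelihood from its mean, uniformly over $\Omega$. This takes a symmetrization lemma, the Ledoux--Talagrand contraction theorem \citep{LT}, a nuclear norm estimate for distance matrices, and Seginer's bound on moments of the norm of a random matrix \citep{Seg}. Lemma~\ref{lem:risk} replaces these steps by a finite sum and Jensen's inequality.

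To pass from distances to positions, the original proof groups the eigenvalues into bunches. It uses Weyl's inequality for the eigenvalues and the Davis--Kahan theorem for each bunch of eigenvectors, and then reassembles the blocks. Lemma~\ref{lem:align} aligns the two configurations in one step. It shows that $a(n)$ plays no role, and that $b(n)$ matters only as a lower bound on $\lambda_d$. It also shows that learnable squared distances always imply learnable positions.

\subsection{The Restricted Maximum Likelihood Estimator}

Learnability asks for the existence of an estimator, and \eqref{eq:est} supplies one in every case of Theorem~\ref{thm:ss}. The estimator used in \citep{SS} is a maximizer $\tilde Z$ of $f_z(Y^n)$ over all of $\Omega$. Rounding it to a finer grid, in the spirit of the bracketing arguments of Wong and Shen \citep{WS}, brings it under the same calculation.

\begin{prop}\label{prop:mle}
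In a regular LPM, whenever $Z\in\Omega$,
\[
\E\big[e^{H(\tilde Z)/2}\mid Z\big]\le(1+nA_n)^{7dn}.
\]
If $\liminf_nA_n>0$, then Theorems~\ref{thm:main} and~\ref{thm:ss} also hold with $\tilde Z$ as the estimator.
\end{prop}
\begin{proof} See \S\ref{pf:mle}. \end{proof}

The condition on $A_n$ holds whenever $K$ is fixed and strictly decreasing and $G(n)$ stays away from zero. By Markov's inequality, the proposition also gives
\[
H(\tilde Z)\le14dn\log(1+nA_n)+4\log n
\]
with conditional probability at least $1-n^{-2}$. The corresponding threshold in \citep{SS} is of order $n^{3/2}A_n$.

\subsection{Remarks}

The three lemmas hold for each fixed $n$. Theorems~\ref{thm:main} and~\ref{thm:ss} therefore allow $K$ to depend on $n$, as it does in sparse graphon-based LPMs. Like the original theorem, they are statistical statements and supply no efficient algorithm. They also retain the requirement $\alpha_n<\infty$, which excludes link functions with $K'(0)\ne0$.

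\appendix

\section{Proofs of Results}\label{app}

We write $G=G(n)$ and $Y=Y^n$. Except in \S\ref{pf:rect}, expectations are conditional on a fixed $Z\in\Omega$.

\subsection{Proof of Lemma~\ref{lem:risk}}\label{pf:risk}

\emph{The likelihood ratio.} For $u,v\in[0,1]$,
\[
\sqrt{uv}+\sqrt{(1-u)(1-v)}\le\sqrt{uv}+1-\tfrac12(u+v)=1-\tfrac12(\sqrt u-\sqrt v)^2\le e^{-(\sqrt u-\sqrt v)^2/2}.
\]
Multiplying over the dyads gives $\sum_y\sqrt{f_z(y)f_Z(y)}\le e^{-H(z)/2}$. Hence every statistic $W=W(Y)$ with values in $\Net$ satisfies
\begin{equation}\label{eq:key}
\E\left[e^{H(W)/2}\sqrt{\frac{f_W(Y)}{f_Z(Y)}}\,\right]
\le\sum_{z\in\Net}e^{H(z)/2}\sum_y\sqrt{f_z(y)f_Z(y)}\le|\Net|\le M^{nd}.
\end{equation}
For $z\in\Omega$, let $\bar z\in\Net$ be obtained by moving each row to the marked point of its cube. Take $W=\hat Z$ in \eqref{eq:key}. Since $f_{\hat Z}(Y)\ge f_{\bar Z}(Y)$, Jensen's inequality yields
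\begin{equation}\label{eq:oracle}
\E H(\hat Z)\le2nd\log M+\E\log\frac{f_Z(Y)}{f_{\bar Z}(Y)} .
\end{equation}

\emph{The cost of rounding.} Passing from $z$ to $\bar z$ moves each row by at most $2\sqrt d\,G/M$, and so changes each distance by at most $4\sqrt d\,G/M$. All distances are at most $2G$, so each squared distance changes by at most $16\sqrt d\,G^2/M$. For $u=r^2\in(0,4G^2]$,
\[
\Big|\frac{d}{du}\logit K(\sqrt u)\Big|=\frac{|K'(r)|}{2rK(r)(1-K(r))}\le\frac{\alpha_n}{2}.
\]
By the mean value theorem, the log-odds $\theta^z_{ij}=\logit P^z_{ij}$ satisfy
\begin{equation}\label{eq:round}
|\theta^{\bar z}_{ij}-\theta^z_{ij}|\le\delta:=8\sqrt d\,A_n/M .
\end{equation}
Let $\psi(\theta)=\log(1+e^\theta)$. Then $\log f_z(y)=\sum_{i<j}\big(y_{ij}\theta^z_{ij}-\psi(\theta^z_{ij})\big)$ and $\E Y_{ij}=\psi'(\theta^Z_{ij})$. Since $\psi''\le1/4$, Taylor's theorem gives
\[
\E\log\frac{f_Z(Y)}{f_{\bar Z}(Y)}
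=\sum_{i<j}\Big(\psi(\theta^{\bar Z}_{ij})-\psi(\theta^Z_{ij})-\psi'(\theta^Z_{ij})(\theta^{\bar Z}_{ij}-\theta^Z_{ij})\Big)
\le\frac{n^2}{2}\cdot\frac{\delta^2}{8}=4dn\Big(\frac{\sqrt n\,A_n}{M}\Big)^2 .
\]

Finally, for any $x\ge0$ and $M=\lfloor x\rfloor+1$,
\begin{equation}\label{eq:mesh}
\log M\le\log(1+x),\qquad (x/M)^2\le x/M\le\min\{x,1\}\le\tfrac32\log(1+x).
\end{equation}
With $x=\sqrt n\,A_n$, the right side of \eqref{eq:oracle} is therefore at most $2dnL_n+6dnL_n$. \qed

\subsection{Proof of Lemma~\ref{lem:compare}}\label{pf:compare}

Both $P^z-P^Z$ and $D^z-D^Z$ are symmetric with zero diagonal, so each squared norm is twice a sum over $i<j$. The first bound follows from $|u-v|\le2|\sqrt u-\sqrt v|$ on $[0,1]$. The second follows from the mean value theorem, because for $u=r^2\in(0,4G^2]$,
\[
\Big(\frac{d}{du}\sqrt{K(\sqrt u)}\Big)^2=\frac{K'(r)^2}{16r^2K(r)}\ge\frac1{16\beta_n}.
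\]
\qed

\subsection{Proof of Lemma~\ref{lem:align}}\label{pf:align}

Let $X=\Cn Z$, and take a singular value decomposition $(\Cn z)^TX=V_1\Sigma V_2^T$. Put $O=V_1V_2^T$ and $U=\Cn zO$. Then $U^TX=V_2\Sigma V_2^T$ is symmetric and positive semidefinite. Set
\[
R=U+X,\qquad T=U-X .
\]
The matrix $T$ differs from $zO-Z$ by a matrix with equal rows, so $\Delta(z)\le\|T\|_F^2$.

We have $D^z=v1_n^T+1_nv^T-2zz^T$ with $v_i=\|z_i\|^2$, and likewise for $Z$. Thus
\[
\Cn(D^Z-D^z)\Cn=2(UU^T-XX^T)=RT^T+TR^T .
\]
As $\Cn$ is an orthogonal projection,
\[
\tfrac12\|D^z-D^Z\|_F^2\ge\tfrac12\|RT^T+TR^T\|_F^2=\tr(R^TR\,T^TT)+\tr\big((R^TT)^2\big).
\]
The last trace is nonnegative, because $R^TT=U^TU-X^TX$ is symmetric. In the positive semidefinite order,
\[
R^TR=U^TU+2U^TX+X^TX\succeq\lambda_dI_d,\qquad R^TR=T^TT+4U^TX\succeq T^TT .
\]
Hence $\tr(R^TR\,T^TT)$ is at least $\lambda_d\|T\|_F^2$. It is also at least $\tr((T^TT)^2)$, which is at least $\|T\|_F^4/d$ by the Cauchy--Schwarz inequality. \qed

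\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:ss}}\label{pf:main}

For $Z\in\Omega$, the three lemmas give
\begin{align*}
\E\frac{\|P^{\hat Z}-P^Z\|_F^2}{e(n)}&\le64d\,\frac{nL_n}{e(n)},&
\E\frac{\|D^{\hat Z}-D^Z\|_F^2}{n^2}&\le256d\,\frac{\beta_nL_n}{n},\\
\E\frac{\Delta(\hat Z)^2}{n^2}&\le128d^2\,\frac{\beta_nL_n}{n},&
\E\frac{\Delta(\hat Z)}{n}&\le128d\,\frac{\beta_nL_n}{\lambda_d}.
\end{align*}
Let $\xi_n$ be any one of these four losses and $\rho_n$ its bound. For $\eta,\gamma>0$, Markov's inequality conditional on $Z$ shows that, unconditionally,
\[
\PP(\xi_n>\eta)\le\PP(Z\notin\Omega)+\PP(\rho_n>\eta\gamma)+\gamma .
\]
So $\rho_n\convp0$ implies $\xi_n\convp0$. This proves Theorem~\ref{thm:main}.

Now $L_n\le\alpha_nG^2n^{1/2}$. Moreover, the second inequality of \eqref{eq:bunch} with $j=k$ gives $b(n)\le\lambda_d^2/\lambda_{i_k}\le\lambda_d$. Each hypothesis of Theorem~\ref{thm:ss} therefore implies the corresponding hypothesis of Theorem~\ref{thm:main}. \qed

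\subsection{Proof of Corollary~\ref{cor:rect}}\label{pf:rect}

\emph{Projectivity.} The matrices $Y^n$ are the leading blocks of one infinite random array.

\emph{Sparsity.} The entry times form a unit-rate Poisson process, so the entry time $\tau$ of node $n+1$ has the Gamma$(n+1,1)$ law. In particular, $n/\tau$ has mean $1$ and variance $1/(n-1)$. The Poisson points in $\mathcal W(t)$ are independent of those outside it and, given their number, are independent and uniform \citep{King}. Given $\tau=t$, the first $n$ positions, listed in random order, are thus independent and uniform on $[-t^{p/d},t^{p/d}]^d$. The probability $\pi(t)$ that two such positions are linked satisfies
\[
t^p\pi(t)=2^{-d}\int_{\R^d}K(\|u\|)\prod_{k=1}^d\Big(1-\frac{|u_k|}{2t^{p/d}}\Big)_+du .
\]
This is nondecreasing in $t$, and has a limit $c\in(0,\infty)$ because $q>d/2$. The variables $n^p\pi(\tau)=(n/\tau)^p\,\tau^p\pi(\tau)$ converge to $c$ in probability and are bounded in $L^2$. Consequently,
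\[
\E\sum_{i,j}Y^n_{ij}=n(n-1)\,\E\pi(\tau)\sim c\,n^{2-p}.
\]

\emph{Learnability.} Since $\tau/n\convp1$, the model is regular with $G(n)=\sqrt d\,(2n)^{p/d}$ and $\epsilon=1-c_0^{-q}$. Differentiating $K$ gives
\[
\alpha_n=\frac{2q}{c_0\epsilon},\qquad
\beta_n=\frac{(c_0+4G^2)^{q+2}}{4q^2}=O\big(n^{p(2q+4)/d}\big),\qquad L_n=O(\log n).
\]
The law of large numbers for uniform points of $[-1,1]^d$ gives $Z^T\Cn Z/(n\tau^{2p/d})\convp I_d/3$, so $\lambda_d/n^{1+2p/d}\convp1/3$. The three learnability claims now follow from the three parts of Theorem~\ref{thm:main}.

For the last claim, take $p=2-s$ and $q=(d+1)/2$, with $d$ so large that $d/(d+5)>p$. \qed

\subsection{Proof of Proposition~\ref{prop:mle}}\label{pf:mle}

The maximizer $\tilde Z$ exists because $\Omega$ is compact. Inequalities \eqref{eq:key} and \eqref{eq:round} hold for any positive integer $M$. Take $M=\lfloor nA_n\rfloor+1$, and let $W$ be $\tilde Z$ rounded to this grid.

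As a function of the log-odds $\theta=\logit u$, a summand of $\log f_z(y)$ has derivative $y_{ij}-u$, and a summand $(\sqrt u-\sqrt v)^2$ of $H(z)$ has derivative $(\sqrt u-\sqrt v)\sqrt u\,(1-u)$. Both are at most $1$ in absolute value. By \eqref{eq:round} and $f_{\tilde Z}(Y)\ge f_Z(Y)$,
\[
H(\tilde Z)\le H(W)+n^2\delta/2,\qquad \log f_W(Y)\ge\log f_Z(Y)-n^2\delta/2 .
\]
Substituting in \eqref{eq:key}, and using \eqref{eq:mesh} with $x=nA_n$, we obtain
\[
\log\E e^{H(\tilde Z)/2}\le nd\log M+\frac{n^2\delta}{2}
=nd\log M+4\sqrt d\,n\,\frac{x}{M}\le7dn\log(1+nA_n).
\]
Jensen's inequality gives $\E H(\tilde Z)\le14dn\log(1+nA_n)$. If $\liminf_nA_n>0$, then $\log(1+nA_n)\le L_n+\frac12\log n=O(L_n)$. So $\tilde Z$ satisfies Lemma~\ref{lem:risk} for large $n$ with another constant, and \S\ref{pf:main} applies to it. \qed

\end{document}
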